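\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title[Cup products and positive deficiency]{\boldmath Cup products and pro-$p$ groups of positive deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hillman and Schmidt proved that if a finitely presentable pro-$p$ group
$\Gamma$ has a finitely generated closed normal subgroup $N\neq1$ of
infinite index, then its deficiency is at most $1$. Equality forces $N$ to
be free, $\Gamma/N$ to be virtually free and $\Gamma$ to be a duality group
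of dimension~$2$. We derive all of these assertions from one calculation
with cup products and a dimension count. The proof needs no spectral
sequences and no theorems on extensions of duality groups.
\end{abstract}

\maketitle

The deficiency $\df(\Gamma)$ of a finitely presentable pro-$p$ group
$\Gamma$ is the largest amount by which the generators outnumber the
relations in a finite presentation. Suppose that $\Gamma$ has a finitely
generated closed normal subgroup $N\neq1$ of infinite index. Guided by
results on discrete groups that depend on $L^2$-Betti numbers, Hillman and
Schmidt \cite{HS} showed that $\df(\Gamma)\leq1$, and described $N$,
$\Gamma/N$ and $\Gamma$ when $\df(\Gamma)=1$. Their proof examines the
differentials $d_2$ and $d_3$ of the Hochschild--Serre spectral sequence.
It excludes finite $N$ by a separate argument, based on the degeneration of
that spectral sequence for direct products, and it obtains duality from two
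theorems of Pletch \cite{Pl}, on extensions and on subgroups of finite index.

\medskip
We shall give a simpler proof of their theorem, which is restated as
Theorems \ref{bound} and \ref{main} below. As in \cite{HS}, we estimate the
partial Euler characteristic of a small open subgroup $U$ containing $N$.
The simplification comes from writing down the classes in $H^2(U;\Fp)$
responsible for the estimate. They are the products $a\cup b$, where $a$
extends a character of $N$ and $b$ is a character of $U/N$, and their
independence can be read off from the definition of a coboundary.
The same classes account for the other conclusions. They vanish on $N$,
and when $\df(\Gamma)=1$ they span $H^2(U;\Fp)$; this makes $N$ free, with
no separate case for finite $N$. They also show that the cup product is
nondegenerate, and this gives duality. Afterwards we recover the two
corollaries of \cite{HS}, on abelian normal subgroups and on the centre.

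\medskip
Throughout, $p$ is any prime, subgroups are closed, and homomorphisms and
cochains are continuous. For a pro-$p$ group $G$ write $H^i(G)$ for
$H^i(G;\Fp)$ and $h^i(G)$ for its dimension. Recall that $h^1(G)$ is the
minimal number of generators of $G$, that $G$ is free if and only if
$H^2(G)=0$, and that $\cd G\leq2$ if and only if $H^3(G)=0$.
Finite presentability means that $h^1(G)$ and $h^2(G)$ are finite, and then
\[
\chi_2(G):=1-h^1(G)+h^2(G)=1-\df(G).
\]
Cohomology is continuous: for each subgroup $K$ of $G$,
\begin{equation}\label{lim}
H^i(K)=\varinjlim H^i(U),
\end{equation}
where $U$ runs over the open subgroups containing $K$ and the maps are
restrictions. (See Chapter I of \cite{Se} for these facts.)

We use the standard description of duality groups, due to Tate.
A pro-$p$ group $G$ with $\cd G=2$ is a duality group of dimension $2$
if and only if
\begin{equation}\label{dual}
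\varinjlim H^i(V)^*=0\qquad\text{for }i=0,1,
\end{equation}
where $V$ runs over all open subgroups and the maps are the duals of the
corestrictions. (See Theorem 3.4.6 of \cite{NSW}. The definition in
\cite{Pl} also requires all the groups $H^i(V)$ to be finite, as is
explained in \cite{SW}. For finitely presentable groups of dimension $2$
this follows from Proposition \ref{euler}.)

The dimension count is standard, and we include its proof.

\begin{proposition}\label{euler}
Let $U$ be an open subgroup of a finitely presentable pro-$p$ group $G$.
Then $U$ is finitely presentable and
\[
\chi_2(U)\leq[G:U]\,\chi_2(G).
\]
If equality holds then $\res:H^3(G)\to H^3(U)$ is injective.
\end{proposition}

\begin{proof}
For a finite $G$-module $M$ killed by $p$ put
$e(M)=\sum_{i=0}^2(-1)^i\dim H^i(G;M)$. If $M\neq0$ it has a trivial
submodule $\Fp$, as $G$ is pro-$p$. Consider the exact cohomology sequence
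\[
0\to H^0(G)\to H^0(G;M)\to\dots\to H^2(G;M/\Fp)\to L\to0,
\]
where $L$ is the kernel of $H^3(G)\to H^3(G;M)$.
By induction on $\dim M$, all of its terms are finite and
\[
e(M)+\dim L=\chi_2(G)+e(M/\Fp)\leq\chi_2(G)\dim M.
\]
Take $M$ to be the module of functions $G/U\to\Fp$, with the constants as
submodule. Shapiro's Lemma identifies $H^i(G)\to H^i(G;M)$ with
$\res:H^i(G)\to H^i(U)$, and the proposition follows.
\end{proof}

Let $N$ be a finitely generated normal subgroup of a pro-$p$ group $U$.
Say that $U$ is \emph{adapted} to $N$ if every homomorphism $N\to\Fp$
extends to $U$. In that case we may write
\[
H^1(U)=A\oplus B,
\]
where $B=H^1(U/N)$ consists of the homomorphisms vanishing on $N$, and
restriction maps $A$ isomorphically onto $H^1(N)$.

\begin{proposition}\label{cup}
If $U$ is adapted to $N$ then the linear map
\[
\mu:(A\otimes B)\oplus H^2(U/N)\to H^2(U)
\]
given by $\mu(a\otimes b,z)=a\cup b+\mathrm{inf}(z)$ is injective.
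\end{proposition}

\begin{proof}
Let $a_1,\dots,a_n$ be a basis of $A$, and suppose that
$\mu(\sum a_i\otimes b_i,z)=0$. Represent $z$ by a normalized cocycle $f$
on $U/N$, viewed as a function on $U\times U$. Thus $f(g,h)=0$ if $g$ or
$h$ is in $N$. There is a cochain $c:U\to\Fp$ such that
\[
\sum_i a_i(g)b_i(h)+f(g,h)=c(g)+c(h)-c(gh)\qquad\text{for all }g,h\in U.
\]
Taking $h\in N$ gives $c(gh)=c(g)+c(h)$. In particular $c|_N$ is a
homomorphism. Subtracting from $c$ an element of $A$ does not change the
equation, so we may assume that $c|_N=0$. Then $c$ is constant on cosets
of $N$, and is a cochain on $U/N$.

Taking $g\in N$ now gives $\sum a_i(g)b_i(h)=0$ for all $h\in U$. The
$a_i|_N$ are linearly independent, so every $b_i$ is $0$. What remains of
the equation says that $f$ is the coboundary of $c$ on $U/N$, and so $z=0$.
\end{proof}

\begin{theorem}\label{bound}
If a finitely presentable pro-$p$ group $\Gamma$ has a finitely generated
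normal subgroup $N\neq1$ of infinite index, then $\df(\Gamma)\leq1$.
\end{theorem}

\begin{proof}
As $H^1(N)$ is finite, \eqref{lim} shows that every sufficiently small open
subgroup $U$ containing $N$ is adapted to $N$. For such a subgroup put
$n=h^1(N)\geq1$ and $m=h^1(U/N)\geq1$. Then $h^1(U)=n+m$, and
Proposition \ref{cup} gives
\begin{equation}\label{count}
\chi_2(U)=(n-1)(m-1)+h^2(U/N)+\dim\Coker\mu\geq0.
\end{equation}
Hence $\chi_2(\Gamma)\geq0$, by Proposition \ref{euler}.
\end{proof}

For the case of equality we use the formula for $\mu$ as well as its
injectivity.

\begin{theorem}\label{main}
Let $\Gamma$ and $N$ be as in Theorem \ref{bound}, and suppose that
$\df(\Gamma)=1$. Then $N$ is free and $\Gamma/N$ is virtually free, and
either $N\cong\Zp$ or $\Gamma/N$ is virtually $\Zp$. Furthermore,
$\Gamma$ is a duality group of dimension~$2$.
\end{theorem}

\begin{proof}
Let $U$ be any open subgroup adapted to $N$. Proposition \ref{euler} gives
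$\chi_2(U)\leq0$, so all three summands in \eqref{count} vanish. Thus $U/N$
is free, $n=1$ or $m=1$, and $H^2(U)$ is spanned by the products $a\cup b$
with $a\in A$ and $b\in B$. These products restrict to $0$ on $N$, because
$b|_N=0$. Passing to the limit over $U$ in \eqref{lim} gives $H^2(N)=0$.
So $N$ is free, and the first assertion is proved.

In particular $N$ is infinite, so for every open subgroup $V$ of $\Gamma$
the pair $(V,V\cap N)$ satisfies the hypotheses of Theorem \ref{bound}.
Hence $\chi_2(V)\geq0=[\Gamma:V]\chi_2(\Gamma)$, and $H^3(\Gamma)$ embeds in
$H^3(V)$ by Proposition \ref{euler}. But each class in $H^3(\Gamma)$
restricts to $0$ on some $V$, by \eqref{lim} with $K=1$.
Therefore $H^3(\Gamma)=0$, and $\cd\Gamma\leq2$.

Finally, given an open subgroup $V$, choose an open subgroup $U\leq V$
adapted to $V\cap N$. Write $H^1(U)=A\oplus B$ accordingly, and fix nonzero
elements $\alpha\in A$ and $\beta\in B$. By Proposition \ref{cup} we have
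$\alpha\cup\beta\neq0$, so $\cd\Gamma=2$. The same proposition shows that
the cup product on $H^1(U)$ is nondegenerate. Indeed, let $a\in A$ and
$b\in B$. If $a\neq0$ then
$(a+b)\cup\beta=\mu(a\otimes\beta,\,b\cup\beta)\neq0$, while if $b\neq0$
then $b\cup\alpha=-\mu(\alpha\otimes b,0)\neq0$.

Let $W=U^p[U,U]$. This is a proper open subgroup of $U$ on which every
$v\in H^1(U)$ vanishes. For $w\in H^1(W)$ the projection formula gives
\[
\cores(w)\cup v=\cores(w\cup\res v)=0\qquad\text{for all }v\in H^1(U),
\]
and so $\cores(w)=0$. In degree $0$ corestriction is multiplication by
$[U:W]$, which is also $0$. Hence the corestriction
$H^i(W)\to H^i(U)\to H^i(V)$ vanishes for $i=0,1$. As $V$ was arbitrary,
this proves \eqref{dual}.
\end{proof}

\begin{cor}\label{abelian}
A finitely presentable pro-$p$ group $\Gamma$ with $\df(\Gamma)\geq1$ has
no nontrivial finite normal subgroup. If it has a finitely generated
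abelian normal subgroup $C\neq1$, then $\df(\Gamma)=1$ and
$\cd\Gamma\leq2$, and either $C\cong\Zp$, or $C$ is open and $C\cong\Zp^2$.
\end{cor}

\begin{proof}
The trivial group has $\chi_2=1$, so it is not open in $\Gamma$, by
Proposition \ref{euler}. A nontrivial finite normal subgroup would
therefore have infinite index, and would be free by Theorems \ref{bound}
and \ref{main}. This is impossible.

It follows that $C$ is torsion-free, say $C\cong\Zp^k$ with $k\geq1$.
If $C$ has infinite index the two theorems give the result, with $k=1$.
If $C$ is open then
\[
0\leq\tfrac12(k-1)(k-2)=\chi_2(C)\leq[\Gamma:C]\chi_2(\Gamma)\leq0.
\]
Thus $k\leq2$ and $\df(\Gamma)=1$, and Proposition \ref{euler} embeds
$H^3(\Gamma)$ in $H^3(C)=0$.
\end{proof}

\begin{cor}
Suppose that $\Gamma$ is a finitely presentable pro-$p$ group with
$\df(\Gamma)\geq1$ and with centre $Z\neq1$. Then $\df(\Gamma)=1$,
$\cd\Gamma\leq2$, and some open subgroup is isomorphic to $F\times\Zp$,
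where $F$ is free of finite rank. Either $Z\cong\Zp$ or $\Gamma\cong\Zp^2$.
\end{cor}

\begin{proof}
Let $C$ be a nontrivial procyclic subgroup of $Z$. Corollary \ref{abelian}
gives $\df(\Gamma)=1$, $\cd\Gamma\leq2$ and $C\cong\Zp$. There is an open
subgroup $U\geq C$ with $F=U/C$ free of finite rank: take $U=C$ if $C$ is
open, and use Theorem \ref{main} otherwise. A central extension of a free
group splits, so $U\cong F\times\Zp$.

If $Z$ is procyclic we may take $C=Z$. If not, it has a two-generator
subgroup which is not procyclic, and this is open in $\Gamma$ by
Corollary \ref{abelian}. A group whose centre has finite index has finite
commutator subgroup, by Schur's theorem. (See 10.1.4 of \cite{Ro}.)
Corollary \ref{abelian} now shows first that $\Gamma$ is abelian, and then
that $\Gamma\cong\Zp^2$.
\end{proof}

\medskip
The theorems and corollaries above are those of Hillman and Schmidt, and so
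is the idea of playing the identity \eqref{count} against the
submultiplicativity of $\chi_2$. In \cite{HS} the last summand of
\eqref{count} appears as the dimension of the kernel of a differential
$d_3$. Grunewald, Jaikin-Zapirain, Pinto and Zalesskii \cite{GJPZ} extended
the statements about cohomological dimension to profinite groups, again
with the spectral sequence as the main tool. They obtain an embedding of
$H^2(U/N)\oplus H^1(U/N;H^1(N))$ in $H^2(U)$ by comparison with the spectral
sequence of a direct product. Proposition \ref{cup} is an explicit form of
that embedding. It is also related to the seven-term exact sequence of an
extension, which Dekimpe, Hartl and Wauters \cite{DHW} have constructed by
elementary means for discrete groups.

\medskip
Proposition \ref{euler} is the argument underlying Koch's criterion for
cohomological dimension. (See Lemma 3.3.15 and Theorem 3.3.16 of
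\cite{NSW}.) The passage from a nondegenerate cup product to duality is
modelled on the classical case of Demushkin groups, where $h^2=1$.
(See \S I.4.5 of \cite{Se}.) For a semidirect product $N\rtimes Q$ in which
$Q$ acts trivially on $H^1(N)$, and $H^1(N)$ and $H^1(Q)$ are nonzero,
nondegeneracy was proved by Blumer, Feuerpfeil, Correa Lopes and Quadrelli,
using the spectral sequence. (See Proposition 3.9 of \cite{BFLQ}.)

\end{document}
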